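# Stability of symplectomorphism groups by averaging spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pinsonnault's stability theorem for the symplectomorphism groups of one-point blow-ups of rational ruled 4-manifolds. The tame inflation lemma is replaced by a simple observation: the average of the small deformations of an embedded $J$-holomorphic sphere of nonnegative square is a smooth closed form that is nonnegative on complex lines. Stability then follows by convexity. No Seiberg–Witten theory, Nakai–Moishezon theorem or stratification is used. We also recover the description of these groups as point stabilizers.

## 1. Introduction

### The theorems

Let $M^0_\mu$, $\mu\ge1$, be $S^2\times S^2$ with factors of areas $\mu$ and $1$. Let $M^1_\mu$, $\mu>0$, be the nontrivial $S^2$-bundle over $S^2$ with fibre of area $1$ and $(-1)$-section of area $\mu$. For
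$$0<c<1,\qquad c\le\mu,$$
let $\widetilde M^i_{\mu,c}$ be the blow-up of $M^i_\mu$ along a ball $B_c$ of capacity $c$, with exceptional sphere $\Sigma$. It does not depend on the ball [M1]. Write $\mu=\ell+\lambda$ with $\ell\in\mathbb Z$ and $0<\lambda\le1$. Call the pair $(\mu,c)$ *small* if $c<\lambda$, and *big* otherwise.

The main theorem of [P] is the following.

**Theorem A** ([P, Theorem 1.3]). *Fix $i\in\{0,1\}$. Suppose $(\mu_1,c_1)$ and $(\mu_2,c_2)$ have the same $\ell$ and are both small or both big. Then the groups of symplectomorphisms preserving $\Sigma$ are homotopy equivalent:*
$$\mathrm{Symp}(\widetilde M^i_{\mu_1,c_1},\Sigma)\simeq \mathrm{Symp}(\widetilde M^i_{\mu_2,c_2},\Sigma).$$

We prove it in §§2–4. In §5 we also prove its principal consequences.

**Theorem B** ([P, Theorem 1.5 and the first part of Theorem 1.7]).

1. *If $(\mu,c)$ is small, the space of unparametrized symplectic balls of capacity $c$ in $M^i_\mu$ is homotopy equivalent to $M^i_\mu$, and $\mathrm{Symp}(\widetilde M^i_{\mu,c})\simeq\mathrm{Symp}(M^i_\mu,\mathrm{pt})$.*
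2. *If $(\mu,c)$ is big, then $\mathrm{Symp}(\widetilde M^i_{\mu,c})\simeq\mathrm{Symp}(M^{1-i}_{\mu-c+i},\mathrm{pt})$.*

All spaces carry the $C^\infty$ topology. The groups have the homotopy type of CW complexes and, as in [P], we do not distinguish weak from genuine homotopy equivalences.

### Previous proofs

Lalonde and Pinsonnault [LP] treated $i=0$, $\mu\le2$. The general proof in [P] has three substantial inputs.

- Curves are produced by Taubes–Seiberg–Witten theory and the wall-crossing formula.
- Forms are deformed by McDuff's tame inflation lemma [M2], in six separate computations.
- Components of the groups are controlled by the description in [LP] of strata of almost complex structures as homogeneous spaces.

The original proof of the tame inflation lemma was later found to assume compatibility along the curve. There are two repairs.

Anjos, Li, Li and Pinsonnault [ALLP] prove stability for all rational surfaces of Euler characteristic at most $12$. They use compatible inflation, Li and Zhang's comparison of the tame and compatible cones [LZ1], Zhang's almost Kähler Nakai–Moishezon theorem [Z], and the uniqueness of cohomologous symplectic forms.

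Chakravarthy, Payette and Pinsonnault [CPP] prove the tame inflation lemma itself. For curves of positive square they first need a "preparation lemma", the main result of their paper. Recent stability results such as [AKP] continue to rely on tame inflation.

### What is new

The theorems are Pinsonnault's. What is new is a proof that uses none of the inputs just listed.

1. Inflation, with its local models, estimates and repairs, is replaced by one fibre integral (Lemma 1).
2. The resulting forms can be added to one another, so the six deformations become one convex combination (Proposition 4).
3. The required spheres are obtained by counting points, using only the basic theory of holomorphic spheres (Lemma 3).
4. For Theorem B we enlarge Darboux charts directly. We do not have to identify abstract homotopy equivalences with restriction maps.

Several ideas are borrowed. Integrating over families of curves goes back to Gromov [G], and was developed by Taubes [T] and Li–Zhang [LZ2]. The latter authors need strict positivity everywhere, which leads to singular currents, estimates and regularization. We already have a taming form, so nonnegativity is enough and an arbitrarily small family will do. For spheres of square zero, Lemma 1 appears in Biran [B, Proposition 4.3], following Lalonde and McDuff. I have not found the positive-square statement in the literature.

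The classes $D_n$ and the statements of Lemmas 2 and 3 come from [P]; both lemmas are proved here. The formal argument of §4 is that of Kronheimer and McDuff [M2], applied as in [ALLP] to a possibly disconnected diffeomorphism group.

## 2. Averaging spheres

We use three standard facts about a closed almost complex 4-manifold $(X,J)$. A *$J$-sphere* is the image of a somewhere injective $J$-holomorphic map $S^2\to X$.

**(I) Positivity of intersections and adjunction** [MS1, §2.6]. Distinct $J$-spheres $C,C'$ have at most $C\cdot C'$ common points. Moreover $C\cdot C-c_1(C)+2\ge0$, with equality exactly when $C$ is embedded.

**(II) Automatic transversality** [G, HLS]. Let $Z$ be an embedded $J$-sphere with $Z\cdot Z=n-1\ge-1$. The nearby $J$-spheres form a smooth $2n$-dimensional family, which persists under small changes of $J$. Its tangent space at $Z$ is the kernel $K$ of a real Cauchy–Riemann operator on the normal bundle of $Z$.

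Zeros of a nonzero element of $K$ have positive index, so there are at most $n-1$ of them. Hence evaluation at any $n$ distinct points maps $K$ isomorphically onto the sum of the normal planes at those points.

**(III) Persistence of spheres.** Let $Z$ be an embedded $J_0$-sphere with $Z\cdot Z=n-1\ge-1$. Suppose $J_0$ and $J$ are tamed by the two ends of a path of symplectic forms. Then any $n$ points lie on a finite union of $J$-spheres $C_j$ with $\sum m_j[C_j]=[Z]$ for some integers $m_j\ge1$.

Indeed, take a generic structure near $J_0$ and $n$ generic points near distinct points of $Z$. By (II) a sphere of class $[Z]$ passes through them, and by (I) it is unique. So the genus zero Gromov–Witten invariant with $n$ point constraints is nonzero. Deformation invariance and Gromov compactness [MS1, Chapters 5–7] give (III).

**Lemma 1.** *Let $Z$ be an embedded $J$-sphere with $Z\cdot Z\ge0$. Then $\mathrm{PD}[Z]$ is represented by a smooth closed 2-form $\eta$ with $\eta(v,Jv)\ge0$ for all $v$.*

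*Proof.* Let $Z_w$, $w\in W$, be the family in (II), where $W\subset\mathbb R^{2n}$ is an open ball and $Z_0=Z$. Parametrize it by a smooth map $e:W\times S^2\to X$. Since $n\ge1$, the space $K$ surjects onto each normal plane of $Z$. So $e$ is a submersion along $\{0\}\times S^2$, and everywhere after shrinking $W$.

Choose a nonnegative, compactly supported $2n$-form $\rho$ on $W$ with integral $1$. Pull it back to $W\times S^2$ and integrate along the fibres of $e$. Because $e$ is a submersion and the support is compact, the result is a smooth 2-form $\eta$ on $X$. It satisfies
$$\int_X\eta\wedge\theta=\int_W\Big(\int_{Z_w}\theta\Big)\rho\qquad\text{for every 2-form }\theta. \tag{1}$$
Taking $\theta$ exact shows that $\eta$ is closed. Taking $\theta$ closed shows that $[\eta]=\mathrm{PD}[Z]$.

Let $\zeta$ be a $(1,0)$-form and put $\theta=\sqrt{-1}\,\zeta\wedge\bar\zeta$, so that $\theta(u,Ju)=2|\zeta(u)|^2$. By (1), $\int_X f\,\eta\wedge\theta\ge0$ for every function $f\ge0$. Hence $\eta\wedge\theta\ge0$ pointwise. Given $v\ne0$, choose $\zeta$ and $u$ with $\zeta(v)=0$ and $\zeta(u)=1$. Then
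$$0\le(\eta\wedge\theta)(v,Jv,u,Ju)=2\eta(v,Jv).\qquad\square$$

## 3. Changing the class of a taming form

### The model

From now on $(X,J_0)$ is the complex blow-up of $\mathbb CP^1\times\mathbb CP^1$ at a point. Let $B,F,E$ be the classes of the two factors and of the exceptional curve. Write $a=(x,y)$ for the cohomology class with
$$a(B)=x,\qquad a(F)=1,\qquad a(E)=y.$$
Call $a$ *admissible* if $x\ge1$ and $0<y<1$.

An admissible class contains a toric Kähler form $\omega_a$, whose moment polygon is an $x\times1$ rectangle with a corner of size $y$ cut off. Blowing down the holomorphic sphere of class $E$ gives $M^0_x$. Blowing down the one of class $F-E$ gives $M^1_{x-y}$. Thus $\widetilde M^i_{\mu,c}=(X,\omega_a)$, with $\Sigma$ a $J_0$-sphere, where
$$
\begin{aligned}
a&=(\mu,c), & [\Sigma]&=E &&\text{if } i=0,\\
a&=(1+\mu-c,\,1-c), & [\Sigma]&=F-E &&\text{if } i=1.
\end{aligned}\tag{2}
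$$
Call a symplectic form on $X$ *standard* if a path of symplectic forms joins it to a Kähler form of $J_0$.

For $k\in\mathbb Z$ put
$$D_{2k}=B+kF-E,\qquad D_{2k+1}=B+kF.$$
Then $D_n\cdot D_n=n-1$ and $c_1(D_n)=n+1$. For $n\ge1$ the class $D_n$ contains an embedded $J_0$-sphere: the proper transform of the graph of a rational function of degree $\lfloor n/2\rfloor$, chosen to pass through the blown-up point exactly when $n$ is even.

Let $a$ be admissible. Each difference $D_{n+1}-D_n$ is $E$ or $F-E$, so $a(D_n)$ increases with $n$. Also $a(D_0)>0$. Define
$$N(a)=\min\{n: a(D_{-n})\le0\}\ \ge1.$$
Note that $N(a)=1$ exactly when $x=1$. For the class (2), the areas of $D_{-n}$ at $n=2\ell+i-1,\ 2\ell+i,\ 2\ell+i+1$ are $\lambda,\ \lambda-c,\ \lambda-1$. Therefore
$$N(a)=\begin{cases}2\ell+i+1&\text{if $(\mu,c)$ is small,}\\ 2\ell+i&\text{if $(\mu,c)$ is big.}\end{cases}\tag{3}$$

In the rest of this section, **$J$ is tamed by a standard form $\omega$ whose class $a=(x,y)$ is admissible.**

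### The spheres

**Lemma 2.** *Suppose $A=pB+qF-mE$ is the class of a $J$-sphere. If $p\le0$, then $A$ is $F$, $E$ or $F-E$. If $p=1$, then $A=D_r$ for some $r$. In all these cases the sphere is embedded.*

*Proof.* Adjunction and positivity of area give
$$2(1-p)(1-q)\ge m(m-1)\ge0,\qquad px+q-my>0 .$$
If $p=1$, then $m\in\{0,1\}$, as claimed.

Let $p\le0$, so that $q\le1$. If $q=1$, then $m\in\{0,1\}$, and the area inequality forces $p=0$. If $q\le0$, put $P=1-p\ge1$ and $Q=1-q\ge1$. The area inequality gives $-m>-p-q$, that is, $-m\ge P+Q-1$. Hence
$$2PQ\ge m(m-1)\ge(P+Q-1)(P+Q)=2PQ+P(P-1)+Q(Q-1).$$
So $P=Q=1$ and $m=-1$, that is, $A=E$.

In every case adjunction is an equality. $\square$

**Lemma 3.** *For every $n\ge N(a)$, the class $D_n$ contains an embedded $J$-sphere.*

*Proof.* For a class $A$ put $k(A)=\max(A\cdot A+1,0)$. By (I), at most one $J$-sphere of class $A$ passes through $k(A)$ given distinct points.

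Choose distinct points $z_1,\dots,z_n$ one at a time, each avoiding every $J$-sphere $C$ that contains $k([C])$ of the earlier points. This is possible because only countably many spheres are excluded at each step. Then every $J$-sphere $C$ contains at most $k([C])$ of the $n$ points.

By (III), these points lie on a union of $J$-spheres of total class $D_n$. By Lemma 2, counting with multiplicity, the union consists of one sphere of some class $D_r$, of $u$ spheres of class $F$, and of $v$ spheres of class $E$ or $F-E$. Comparing Chern numbers and counting the points gives
$$n=r+2u+v,\qquad n\le\max(r,0)+u.$$
If $r<0$, then $u\ge n$, so $r\le-n\le-N(a)$. This gives $a(D_r)\le0$, which is impossible for a $J$-sphere. So $r\ge0$, and then $u=v=0$ and $r=n$. $\square$

### Convexity

**Proposition 4.** *If $b$ is admissible and $N(b)\ge N(a)$, then $J$ is tamed by a symplectic form of class $b$.*

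*Proof.* Put $N=N(a)$. In our coordinates,
$$\mathrm{PD}(D_{2k})=(k,1),\qquad \mathrm{PD}(D_{2k+1})=(k,0).$$
Let $H$ be the convex hull of the points $\mathrm{PD}(D_n)$, $n\ge N$. It is the part of the strip $0\le y\le1$ where $x\ge k$ if $N=2k$, and where $x-y\ge k$ if $N=2k+1$. In both cases it is the part of the strip that is nonnegative on $D_{1-N}$.

Since $N(b)\ge N$, we have $b(D_{1-N})>0$, so $b$ is interior to $H$. For small $\varepsilon>0$ we can therefore write $b=\varepsilon a+(1-\varepsilon)d$ with $d\in H$. By Lemmas 3 and 1, $d$ is represented by a closed form $\eta$ with $\eta(v,Jv)\ge0$ for all $v$. The closed form $\varepsilon\omega+(1-\varepsilon)\eta$ has class $b$ and tames $J$, so it is symplectic. $\square$

## 4. Proof of Theorem A

Let $a$ and $b$ be the classes (2) of the two blow-ups. By (3), $N(a)=N(b)$. Let $\Gamma$ be the group of all diffeomorphisms of $X$ that preserve $\Sigma$, $a$ and $b$. We show that both groups in the theorem are equivalent to the homotopy fibre of the orbit map $g\mapsto g_*J_0$.

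**Step 1: both groups lie in $\Gamma$.** A symplectomorphism permutes the classes $A=pB+qF-mE$ with $A\cdot A=-1$ and $c_1(A)=1$. These conditions read $2pq=m^2-1$ and $2(p+q)=m+1$. Thus $m$ is odd, and $(p+q)^2\ge4pq$ forces $m=\pm1$. The solutions are $E$, $F-E$ and $B-E$, and only $E$ has nonzero intersection with both of the others.

So a symplectomorphism either acts trivially on homology, or fixes $E$ and exchanges $B$ and $F$. The exchange requires $x=1$, that is, $N=1$. In that case it preserves both $a$ and $b$.

**Step 2: Moser's fibration.** Let $\mathcal S_a$ be the space of $\Gamma$-translates of standard forms that have class $a$ and are positive on $\Sigma$. We claim that
$$\Gamma\to\mathcal S_a,\qquad g\mapsto g_*\omega_a,$$
is a fibre bundle over a union of components of $\mathcal S_a$. By Step 1 its fibre is $\mathrm{Symp}(X,\omega_a,\Sigma)$.

It suffices to carry any $\omega\in\mathcal S_a$ to each nearby form $\omega+d\beta$ by an element of $\Gamma$ depending continuously on that form. Choose $\beta$ by Hodge theory and apply Moser's method to $\omega_s=\omega+s\,d\beta$, using the primitive $\beta-df_s$. Here $f_s$ vanishes on $\Sigma$, and $df_s=\beta$ on the $\omega_s$-orthogonal complement of $T\Sigma$. A fixed tubular neighbourhood and cutoff give a continuous choice of $f_s$. The Moser vector field is then tangent to $\Sigma$, which proves the claim.

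**Step 3: from forms to almost complex structures.** Let $\mathcal A_a$ be the space of $J$ that preserve $T\Sigma$ and are tamed by some form in $\mathcal S_a$. Let $\mathcal P_a\subset\mathcal S_a\times\mathcal A_a$ be the open set of pairs $(\omega,J)$ such that $\omega$ tames $J$. Both projections of $\mathcal P_a$ have nonempty contractible fibres:

- Two closed forms taming $J$ are joined by a segment of symplectic forms. So the fibre over $J$ is the convex set of all closed forms of class $a$ taming $J$.
- Given $\omega$, choose a compatible $J_1$ preserving $T\Sigma$. The Cayley transform $J\mapsto(J+J_1)^{-1}(J-J_1)$ (see [MS2, §2.5]) identifies the fibre over $\omega$ with a convex set: the $J_1$-antilinear endomorphisms of norm less than $1$ that preserve $T\Sigma$.

The projection of an open subset of a product is a microfibration. A microfibration with contractible fibres is a Serre fibration [W, Lemma 2.2], hence a weak equivalence. So we have $\Gamma$-equivariant weak equivalences $\mathcal S_a\leftarrow\mathcal P_a\to\mathcal A_a$. Using the base point $(\omega_a,J_0)$ and Step 2, we obtain
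$$\mathrm{Symp}(X,\omega_a,\Sigma)\simeq\operatorname{hofib}\big(\Gamma\to\mathcal A_a,\ g\mapsto g_*J_0\big),\tag{4}$$
where the homotopy fibre is taken over $J_0$. The same holds for $b$.

**Step 4: $\mathcal A_a=\mathcal A_b$.** Both spaces are $\Gamma$-invariant, so consider $J\in\mathcal A_a$ tamed by a standard form of class $a$. Proposition 4 gives a form of class $b$ taming $J$. It is standard and positive on $\Sigma$, because it tames the same $J$. Thus $\mathcal A_a\subset\mathcal A_b$, and equality follows by symmetry.

The right side of (4) is therefore the same space for $a$ and for $b$. This proves Theorem A. $\blacksquare$

## 5. Proof of Theorem B

Until the last paragraph, $(\mu,c)$ is small and $(M,\omega)=M^i_\mu$.

On $\mathbb C^2\setminus0$ put $t=\pi|z|^2$ and $\alpha=-\frac1{4\pi}\,d\log t\circ J_{\rm std}$. Then $B_c=\{t\le c\}$ and the standard form is $\omega_0=d(t\alpha)$. If $f,f'>0$, the form $d(f(t)\alpha)$ is Kähler and equals $R_f^*\omega_0$, where $R_f$ is the radial map
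$$R_f(z)=\sqrt{f(t)/t}\;z.$$
The form $d\alpha$ extends smoothly to the blow-up at $0$, where $\omega_0+c\,d\alpha$ is Kähler.

**Lemma 5.** *Let $J$ be $\omega$-tame, let $\iota:B_\delta\to M$ be a $J$-holomorphic symplectic embedding, and put $o=\iota(0)$. There is a 1-form $\beta$ on $M\setminus o$ such that $\omega+d\beta$ tames $J$ and $\iota^*\beta=c\alpha$ near $0$.*

*Proof.* Use $\iota$ as a chart and blow up $o$. Let $\kappa(t)$ be a cutoff supported in $t<\delta$ and equal to $1$ for $t\le\delta/2$. For small $\varepsilon>0$, the form $\omega+\varepsilon\,d(\kappa\alpha)$ tames the lift of $J$, and makes the blow-up a copy of $\widetilde M^i_{\mu,\varepsilon}$.

Fix $c'\in(c,\lambda)$. By (3) and Proposition 4, the lift of $J$ is also tamed by a form cohomologous to $\omega+c'd(\kappa\alpha)$. Write it as
$$\omega'=\omega+d(c'\kappa\alpha+\gamma),$$
with $\gamma$ smooth on the blow-up. Let $\chi=\chi(\log t)$ be nondecreasing, equal to $0$ near $o$, and equal to $1$ outside $B_{\delta/2}$. Put
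$$\beta=c\kappa\alpha+\chi\cdot\big((c'-c)\kappa\alpha+\gamma\big).$$
Outside $B_{\delta/2}$ we have $\omega+d\beta=\omega'$. Inside,
$$\omega+d\beta=(1-\chi)(\omega_0+c\,d\alpha)+\chi\omega'+\chi'\,d\log t\wedge\big((c'-c)\alpha+\gamma\big).$$

Evaluate this on $(v,Jv)$, where $v$ is a unit vector for a fixed metric on the blow-up. The sum of the first two terms has a positive lower bound independent of $\chi$. Put $\nu^2=(d\log t(v))^2+(d\log t(Jv))^2$. For a constant $C$ depending only on $\gamma$ and the metric, the last term is at least
$$\chi'\Big(\frac{c'-c}{4\pi}\nu^2-C\nu\Big)\ \ge\ -\frac{\pi C^2}{c'-c}\,\chi'.$$
Since $\log t$ ranges over a half-line, we can take $\chi'$ uniformly as small as we like. Then $\omega+d\beta$ tames $J$. $\square$

**Proposition 6.** *The map $\iota\mapsto d\iota(0)$, from the space $\mathrm{Emb}(B_c,M)$ of symplectic embeddings to the symplectic frame bundle of $M$, is a weak equivalence.*

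*Proof.* Take a family of frames indexed by $\tau$ in a closed disc $\Delta$, lifted to embeddings $\iota_\tau$ over $\partial\Delta$. After reparametrizing, we may assume the lift is given over a collar $U$ of $\partial\Delta$. It suffices to find a lift over $\Delta$ that agrees with the given one on $\partial\Delta$.

*Charts.* Extend the given embeddings to a slightly larger ball $B_{c_+}$. By the parametric Darboux theorem, after shrinking $U$, their restrictions to a small ball $B_\delta$ extend to a family of Darboux charts $\iota_\tau:B_\delta\to M$, $\tau\in\Delta$, with the given frames. Choose a family of $\omega$-tame $J_\tau$ making $\iota_\tau$ holomorphic on $B_\delta$ for all $\tau$, and on $B_{c_+}$ for $\tau\in U$.

*Forms.* The conditions on $\beta$ in Lemma 5 are convex. They can also be met locally in $\tau$: transport a solution at $\tau_0$ by diffeomorphisms near the identity that carry $\iota_{\tau_0}$ to $\iota_\tau$. Nothing changes in the chart, and outside it taming is an open condition on a compact set. For $\tau\in U$ there is an explicit solution supported in $\iota_\tau(B_{c_+})$, namely $(f(t)-t)\alpha$, where $f'>0$, $f=t+c$ near $0$, and $f=t$ near $c_+$.

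A partition of unity on $\Delta$ now gives solutions $\beta_\tau$ that equal the explicit one for $\tau\in\partial\Delta$, and all equal $c\alpha$ on a fixed punctured ball $B_\varepsilon\setminus0$. On that ball replace $c\alpha$ by $h(t)\alpha$, with $h$ nondecreasing, $h=0$ near $0$, and $h=c$ near $\varepsilon$. The modified $\beta_\tau$ is smooth on $M$, and $\omega_\tau=\omega+d\beta_\tau$ tames $J_\tau$. On $B_\varepsilon$ we have $\iota_\tau^*\omega_\tau=R^*\omega_0$, where
$$R=R_{t+h}:B_\varepsilon\to B_{\varepsilon+c}.$$

*Embeddings.* The forms $\omega+s\,d\beta_\tau$, $0\le s\le1$, all tame $J_\tau$. Moser's method gives diffeomorphisms $\phi_\tau$ with $\phi_\tau^*\omega=\omega_\tau$, equal to the identity near $\iota_\tau(0)$. Then
$$\phi_\tau\circ\iota_\tau\circ R^{-1}|_{B_c}$$
is a family of symplectic embeddings with the given frames.

For $\tau\in\partial\Delta$, the form $\beta_\tau$ is a function of $t$ times $\alpha$, so the Moser vector field is radial. The new embedding is then $\iota_\tau$ composed with a radial map preserving $\omega_0$. Such a map is the identity, so the new embedding is $\iota_\tau$. $\square$

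**Proof of Theorem B(1).** Let $\mathcal E=\mathrm{Emb}(B_c,M)/\mathrm{Symp}(B_c)$ be the space of unparametrized balls. It is connected by Proposition 6. We use the general dictionary between balls and blow-ups [LP, Lemmas 2.1–2.3], valid in any closed symplectic 4-manifold with connected embedding space:

- $\mathrm{Emb}(B_c,M)\to\mathcal E$ is a fibration whose fibre $\mathrm{Symp}(B_c)$ retracts to $U(2)$.
- The orbit map $\mathrm{Symp}(M)\to\mathcal E$ is a fibration whose fibre is equivalent to the group of symplectomorphisms of the blow-up preserving $\Sigma$.

By the first statement and Proposition 6, the $\mathrm{Symp}(M)$-equivariant maps
$$\mathcal E\leftarrow\mathrm{Emb}(B_c,M)/U(2)\to M$$
are weak equivalences. Thus $\mathcal E\simeq M$. Taking homotopy fibres of the orbit maps gives
$$\mathrm{Symp}(\widetilde M^i_{\mu,c},\Sigma)\simeq\mathrm{Symp}(M,\mathrm{pt}).$$

It remains to drop $\Sigma$, which we do as in [LP]. Every symplectomorphism preserves $[\Sigma]$ by Step 1 of §4, since $x>1$ when $i=1$ and $(\mu,c)$ is small. Symplectic isotopy extension gives a fibration of $\mathrm{Symp}(\widetilde M^i_{\mu,c})$ over the space $\mathcal C$ of embedded symplectic spheres of class $[\Sigma]$, with fibre $\mathrm{Symp}(\widetilde M^i_{\mu,c},\Sigma)$.

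For any tame $J$, (III) and Lemma 2 express $[\Sigma]$ as a sum of classes of $J$-spheres, each equal to $F$, $E$ or $F-E$. Since $c_1(\Sigma)=1$, there is only one summand. So there is an embedded $J$-sphere $\Sigma_J\in\mathcal C$. It is unique by (I) and continuous in $J$ by (II).

Every compact family in $\mathcal C$ is holomorphic for some family of tame structures. It therefore factors, via $J\mapsto\Sigma_J$, through the contractible space of all tame structures. Hence $\mathcal C$ is weakly contractible, and $\mathrm{Symp}(\widetilde M^i_{\mu,c})\simeq\mathrm{Symp}(\widetilde M^i_{\mu,c},\Sigma)$.

**Proof of Theorem B(2).** By (2), the manifolds $\widetilde M^i_{\mu,c}$ and $\widetilde M^{1-i}_{\mu-c+i,\,1-c}$ are the same $(X,\omega_a)$. By (3), the first description is small exactly when $N(a)-i$ is odd, and the second exactly when $N(a)-i$ is even. So if the first is big, the second is small and part (1) applies to it. $\blacksquare$
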